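\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\eop}{\ \rule{2mm}{2mm}}
\newcommand{\rem}[1]{\medskip\noindent\underline{Remark~#1}.}

\begin{document}

\begin{center}
\Large Boundary values of discrete strip-concave functions,\\
Gelfand-Tsetlin patterns, and a maximum principle
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\bf Abstract.} Danilov, Karzanov and Koshevoy described by
inequalities the boundary values of discrete strip-concave functions on a
trapezoid, and showed that feasible integer boundary values are attained by
an integer function. We give a short self-contained proof of this theorem.
The inequalities compare the prescribed row sums of a Gelfand-Tsetlin
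pattern with those of the greatest pattern. Once the prescribed sums are
made concave by sorting the weight, a minimal pattern whose row sums are at
least the prescribed ones attains them exactly. The argument is the same
for real and for integer data, and it uses no induction on the size or
shape.
\end{quote}

\noindent
{\em Keywords}: Gelfand-Tsetlin pattern, Strip-concave array, Skew Young
tableau, Maximum principle

\section{Introduction}\label{sec:intr}

Fix integers $n\ge1$ and $m\ge0$. A {\em trapezoidal array} of size $(n,m)$
is a family of reals $X=(x_{ij})$, $0\le i\le n$, $0\le j\le m+i$,
normalized by $x_{00}=0$. Its {\em row derivative} $\partial X$ consists of
the numbers $\partial x_{ij}:=x_{ij}-x_{i,j-1}$, $j\ge1$. The array is
{\em strip-concave}, and $\partial X$ is a {\em Gelfand-Tsetlin pattern}, if
\[
 \partial x_{ij}\ge\partial x_{i-1,j}\ge\partial x_{i,j+1}
 \qquad(1\le i\le n,\ \ 1\le j<m+i).
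\]
The {\em boundary} of $X$ is the quadruple
$(\lambda,\bl,\mu,\nu)\in\R^{n+m}\times\R^m\times\R^n\times\R^n$ of
differences along its four sides:
\[
 \lambda_j=\partial x_{nj},\quad \bl_j=\partial x_{0j},\quad
 \mu_i=x_{i0}-x_{i-1,0},\quad \nu_i=x_{i,m+i}-x_{i-1,m+i-1}.
\]

For a vector $d$, we write $|d|$ for the sum of its entries, $d(I)$ for the
sum of those with indices in $I$, and $d[1,k]$ for $d_1+\ldots+d_k$. Empty
sums are zero, and vectors and patterns are compared entrywise. The
{\em deficits} of the pair $\lambda,\bl$ are
\[
 \Delta_k:=\sum_{j=1}^m\max\{0,\bl_j-\lambda_{j+k}\},\qquad k=0,\ldots,n.
\]
Our subject is the main theorem of Danilov, Karzanov and Koshevoy
\cite[Theorem~1]{DKK}.

\begin{theorem}\label{tm:main}
Suppose that $\lambda\in\R^{n+m}$ and $\bl\in\R^m$ are weakly decreasing,
that $\mu,\nu\in\R^n$, and that $|\lambda|-|\bl|+|\mu|-|\nu|=0$. The
quadruple $(\lambda,\bl,\mu,\nu)$ is the boundary of a strip-concave
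trapezoidal array if and only if
\begin{equation}\label{eq:main}
 \lambda[1,|I|]+\mu(I)-\nu(I)-\Delta_{|I|}\ge0
 \qquad\mbox{for all } I\subseteq\{1,\ldots,n\},
\end{equation}
the empty set included. If the quadruple is integer and such an array
exists, then the array can be chosen integer.
\end{theorem}

The proof in~\cite{DKK} consists of three inductions, each with its own
case analysis: one for necessity, one for sufficiency when $m=0$, and one,
after a reduction to integer data, for $m>0$. All three change $\lambda$,
so the inequalities~(\ref{eq:main}) have to be carried through every step.

In the proof below $\lambda$ and $\bl$ never change. It rests on one local
fact: when the two neighbours of a row of a pattern are fixed, the row
ranges over a box, and the sum at the centre of the box is the average of
the two neighbouring row sums. Reflecting in the centre lets us sort
$\nu-\mu$. After that, the inequalities are used only to supply one explicit
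pattern with large enough row sums. The same local fact shows that a row of
largest excess can be lowered, so a minimal pattern has no excess.

Section~\ref{sec:proof} contains the proof, which relies on no cited
result. Section~\ref{sec:concl} discusses some variations. Two remarks on
earlier work close this section.

\rem{1} For nonnegative integer data, Theorem~\ref{tm:main} decides whether
a semi-standard skew tableau of given shape and content exists. The closest
and shortest earlier route that we know is assembled from three facts about
tableaux. The content can be permuted, by the involutions of Bender and
Knuth~\cite{BeKn}, which Kirillov and Berenstein~\cite{KB} wrote as
reflections of rows of patterns. Numbering each column $1,2,\ldots$ from the
top gives the most dominant content; see McNamara
\cite[Proposition~3.1]{McN}. Kostka numbers are monotone in the dominance
order; Fayers~\cite{Fa} proves this from a lemma on counting integer points
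of a box and the description of the covers in that order. Real data then
require scaling and a limit.

We keep the first two ingredients: our reflection is that of~\cite{KB}, and
our pattern $Z$ is the column numbering. The counting lemma, the covers, the
chains of partitions and the passage from integer to real data are all
replaced by one paragraph about a minimal pattern. The idea of that
paragraph, descending towards a dominant target by one simple root at a
time, is borrowed from the classical lemma on saturated sets of weights
\cite[Section~13.4, Lemma~B]{Hu}. There the root is found by means of an
inner product. Here it is read off from the largest excess, as in the
discrete maximum principle.

\rem{2} Fickus, Marks and Poteet~\cite{FMP} obtained the corresponding
criterion for nonnegative real patterns on a parallelogram in their study
of frame completions. Their proof of necessity uses the same entrywise bound
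as ours. For sufficiency they construct the rows one by one and verify that
the whole system of inequalities survives each step.
Alexandersson~\cite{Al} proved the saturation property of skew Kostka
numbers, which amounts to the integrality assertion, by moves on tilings of
patterns. The integer case has also been approached through Newton polytopes
of skew Schur polynomials, using Stanley symmetric functions~\cite{MTY} or
volume polynomials \cite[Theorem~7.1]{ND}. A derivation from the theory of
hives is outlined in~\cite{DKK}.

\section{Proof of Theorem~\ref{tm:main}}\label{sec:proof}

Let $\cP$ be the set of patterns $Y=(y^0,\ldots,y^n)$ with rows
$y^i\in\R^{m+i}$ such that $y^0=\bl$, $y^n=\lambda$ and
\begin{equation}\label{eq:gt}
 y^i_j\ge y^{i-1}_j\ge y^i_{j+1}\qquad(1\le i\le n,\ \ 1\le j<m+i).
\end{equation}
The {\em weight} of $Y$ is the vector with entries $|y^i|-|y^{i-1}|$,
$i=1,\ldots,n$. The unique array with row derivative $Y$ and left side $\mu$
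is $x_{ij}=\mu[1,i]+y^i[1,j]$. It is integer if $Y$ and $\mu$ are, and its
right side is $\mu$ plus the weight of $Y$. So we are looking for a pattern
in $\cP$ of weight $w:=\nu-\mu$.

Put $\bl_j:=+\infty$ for $j\le0$, and define $Z=(z^0,\ldots,z^n)$ by
\begin{equation}\label{eq:z}
 z^k_j:=\min\{\lambda_j,\bl_{j-k}\},\qquad j=1,\ldots,m+k.
\end{equation}
Then
$|z^k|=\lambda[1,k]+\sum_{j=1}^m\min\{\lambda_{j+k},\bl_j\}
=\lambda[1,k]+|\bl|-\Delta_k$, so~(\ref{eq:main}) reads
\begin{equation}\label{eq:sets}
 |\bl|+w(I)\le|z^{|I|}|\qquad\mbox{for all } I\subseteq\{1,\ldots,n\}.
\end{equation}

\medskip\noindent
{\bf Claim.} {\sl Let $Y\in\cP$ and $0<k<n$. The vectors that can replace
$y^k$ without violating~(\ref{eq:gt}) form a box $\{y:\ell\le y\le u\}$.
The entries of $\ell,u$ together are a rearrangement of those of
$y^{k-1},y^{k+1}$; in particular,}
\begin{equation}\label{eq:box}
 |\ell|+|u|=|y^{k-1}|+|y^{k+1}|.
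\end{equation}

\noindent
{\bf Proof.} By~(\ref{eq:gt}), the bounds are $u_1=y^{k+1}_1$,
$\ell_{m+k}=y^{k+1}_{m+k+1}$ and
\[
 \ell_j=\max\{y^{k-1}_j,y^{k+1}_{j+1}\},\quad
 u_{j+1}=\min\{y^{k-1}_j,y^{k+1}_{j+1}\}\qquad(1\le j<m+k).\eop
\]

\medskip
Replacing $y^k$ by $\ell+u-y^k$ keeps $Y$ in $\cP$, preserves integrality
and, by~(\ref{eq:box}), interchanges entries $k$ and $k+1$ of the weight.
Hence the existence of a pattern, or of an integer pattern, of weight $w$
does not depend on the order of the entries of $w$. Neither
does~(\ref{eq:sets}). We may therefore assume $w_1\ge\ldots\ge w_n$. The
required row sums are $s_k:=|\bl|+w[1,k]$, where $s_0=|\bl|$ and
$s_n=|\lambda|$, and~(\ref{eq:sets}) becomes
\begin{equation}\label{eq:sums}
 s_k\le|z^k|,\qquad k=0,\ldots,n.
\end{equation}

\medskip
{\em Part ``only if''.} Let $Y\in\cP$ have weight $w$.
Iterating~(\ref{eq:gt}) gives $y^k_j\le y^n_j=\lambda_j$ and, for $j>k$,
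$y^k_j\le y^0_{j-k}=\bl_{j-k}$. Thus $Y\le Z$, and $s_k=|y^k|\le|z^k|$.

\medskip
{\em Part ``if''.} Assume~(\ref{eq:sums}). The rows of $Z$
satisfy~(\ref{eq:gt}), because $\lambda$ and $\bl$ are weakly decreasing:
\[
 \min\{\lambda_j,\bl_{j-i}\}\ge\min\{\lambda_j,\bl_{j-i+1}\}
 \ge\min\{\lambda_{j+1},\bl_{j-i+1}\}.
\]
Also $z^0\le\bl$ and $z^n\le\lambda$, and~(\ref{eq:sums}) for $k=0,n$ forces
equality in both. So $Z$ belongs to the set
\[
 \cQ:=\{Y\in\cP:\ |y^k|\ge s_k\ \mbox{ for } k=0,\ldots,n\}.
\]
This set is compact, as all entries of its members lie in
$[\lambda_{n+m},\lambda_1]$. Choose $Y\in\cQ$ with the least sum of entries.
We show that all the excesses $e_k:=|y^k|-s_k\ge0$ vanish, which means that
$Y$ has weight $w$.

Suppose not, and let $k$ be the first index at which $e_k$ is largest. Since
$e_0=e_n=0$, we have $0<k<n$, $e_k>e_{k-1}$ and $e_k\ge e_{k+1}$. Therefore
\[
 |y^k|-|y^{k-1}|\;>\;w_k\;\ge\;w_{k+1}\;\ge\;|y^{k+1}|-|y^k|.
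\]
By~(\ref{eq:box}), $2|y^k|>|\ell|+|u|\ge2|\ell|$, so $y^k_j>\ell_j$ for some
$j$. Decreasing $y^k_j$ by $\min\{e_k,\,y^k_j-\ell_j\}>0$ gives a member of
$\cQ$ with a smaller sum of entries, a contradiction.

If the data are integer, then so is $Z$, and we choose $Y$ with the least
sum among the integer members of $\cQ$. The decrement above is then an
integer, so the same contradiction applies. This proves
Theorem~\ref{tm:main}.\eop

\rem{3} As an illustration, take the data $\lambda=(6,4,3,1,1)$,
$\bl=(5,2)$, $w=(3,2,3)$ used in~\cite{DKK}. The sorted weight $(3,3,2)$
asks for the row sums $7,10,13,15$. Shown below are $Z$, with excesses
$0,2,1,0$, then a pattern obtained from it by lowering, and then the pattern
of weight $w$ obtained by reflecting the row $y^2$.
\[
 \begin{array}{c}
 5\quad2\\ 6\quad4\quad2\\ 6\quad4\quad3\quad1\\ 6\quad4\quad3\quad1\quad1
 \end{array}
 \ \longrightarrow\
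 \begin{array}{c}
 5\quad2\\ 6\quad3\quad1\\ 6\quad4\quad2\quad1\\ 6\quad4\quad3\quad1\quad1
 \end{array}
 \ \longrightarrow\
 \begin{array}{c}
 5\quad2\\ 6\quad3\quad1\\ 6\quad3\quad2\quad1\\ 6\quad4\quad3\quad1\quad1
 \end{array}
\]

\section{Concluding Remarks}\label{sec:concl}

Parts A--C below record by-products of the proof.

\medskip
{\bf A.} Suppose $\cP\ne\emptyset$. Applying the proof to the weight of any
member of $\cP$ shows that $Z$ is the greatest element of $\cP$. Each inner
row of $Z$ is therefore the upper corner $u$ of its box,
and~(\ref{eq:box}) gives $2|z^k|\ge|z^{k-1}|+|z^{k+1}|$. So the weight $h$
of $Z$, given by $h_k=\lambda_k+\Delta_{k-1}-\Delta_k$, is weakly
decreasing, and~(\ref{eq:sets}) says that $h$ majorizes $w$. Thus $h$ is the
vector that generates the permutohedron of weights considered
in~\cite{DKK}.

\medskip
{\bf B.} Parallelogram patterns, in which every row has $m\ge1$ entries,
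need no reduction to trapezoidal ones. Restrict~(\ref{eq:gt})
and~(\ref{eq:z}) to the entries that are present. In the Claim, the formulas
for $\ell_j$ and $u_{j+1}$ hold for $1\le j<m$, while $u_1=y^{k+1}_1$ and
$\ell_m=y^{k-1}_m$, so~(\ref{eq:box}) remains true. Compactness follows from
$\bl\le y^i\le\lambda$, and the rest of the proof is unchanged. For weakly
decreasing $\lambda,\bl\in\R^m$ and $|w|=|\lambda|-|\bl|$, the criterion
becomes
\[
 |\bl|+w(I)\le\sum_{j=1}^m\min\{\lambda_j,\bl_{j-|I|}\}
 \qquad\mbox{for all } I\subseteq\{1,\ldots,n\},
\]
again with an integer pattern for integer data. This is
\cite[Corollary~1]{DKK}.

\medskip
{\bf C.} When $w$ is already sorted, the proof only ever decreases entries.
Consequently it respects upper bounds on the pattern.

\begin{proposition}
Let $w\in\R^n$ be weakly decreasing with $|w|=|\lambda|-|\bl|$, and let
$T=(t^0,\ldots,t^n)\in\cP$. There is a pattern $Y\in\cP$ of weight $w$ with
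$Y\le T$ if and only if $|t^k|\ge|\bl|+w[1,k]$ for all $k$. In that case, if
$T$ and $w$ are integer, then $Y$ can be chosen integer.
\end{proposition}

\noindent
{\bf Proof.} Necessity follows by summing each row. For sufficiency,
minimize the sum of entries over $\{Y\in\cQ:Y\le T\}$, or over the integer
members of this set. The set contains $T$, and the lowering step of
Section~\ref{sec:proof} does not leave it.\eop

\end{document}
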